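# Central limit theorems for the Gram–Schmidt Walk design without covariate regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We couple the Horvitz–Thompson estimator under the Gram–Schmidt Walk design with an explicit sum of independent random variables. For design parameter $\phi>1/3$, the error depends only on a weighted average of ridge leverage scores. This gives necessary and sufficient conditions for asymptotic normality, the exact limiting variance, and a rate of convergence. For bounded, nondegenerate residuals, the central limit theorem of Chatterjee, Dey and Goswami extends from $d=o(n^{1/5})$ well-conditioned covariates to $d=o(n)$ arbitrary covariates. This range is optimal for their variance formula. We also weaken their hypotheses for every $\phi$ bounded away from zero.

## 1. Setting and earlier results

There are $n$ units, a covariate matrix $X\in\mathbb R^{n\times d}$ with largest row norm $\xi>0$, and a parameter $\phi\in(0,1)$. Put
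$$\zeta^2=(1-\phi)/\phi,\qquad Y=\zeta X/\xi,\qquad G=I+YY^\top .$$
The rows $y_i$ of $Y$ satisfy $\|y_i\|\le\zeta$.

The Gram–Schmidt Walk design [1, 5] starts at $0\in[-1,1]^n$. A unit is *alive* while its coordinate lies in $(-1,1)$, and *frozen* afterwards. A pivot $p$ is drawn uniformly from the alive set $A$ and kept until it freezes. The direction $u(p,A)$ minimizes $u^\top Gu$ among vectors supported on $A$ with $u_p=1$. The walk moves along $\pm u(p,A)$ as far as the cube allows, with the sign chosen so that the step has mean zero. It ends at $z\in\{\pm1\}^n$.

Let $\mu\ne0$ be the sum of the two potential outcome vectors. The error of the Horvitz–Thompson estimator is $S/n$, where
$$S=\langle z,\mu\rangle .$$
Write $\mu=X\beta+v$ with $X^\top v=0$. In limit statements, all parameters may depend on $n$.

To our knowledge, the best previous limit theorems are the following two.

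**Harshaw, Sävje, Spielman and Zhang [5]** prove $\operatorname{Cov}(z)\preceq\phi^{-1}G^{-1}$. They prove asymptotic normality under assumptions that include bounded fifth moments of the outcomes, $\operatorname{Var}S\ge cn$, $\lambda_{\min}(X^\top X)\ge cn$, $\xi^2=O(d\log n)$ and $d=O(n^{1/10-c})$.

**Chatterjee, Dey and Goswami [3]** take $\phi$ bounded away from $0$. They prove $\langle z,v\rangle/\|v\|\Rightarrow N(0,1)$ and $\operatorname{Var}\langle z,v\rangle\sim\|v\|^2$, provided
$$\sqrt d\,\kappa^2\log n\;\frac{\|v\|_\infty}{\|v\|}\to0,\qquad \kappa=\frac{n}{\lambda_{\min}(Y^\top Y)} .\tag{1}$$
Their main theorem follows for fixed $d$, under conditions that imply (1) and $\xi^2\|\beta\|^2/(1-\phi)=o(\|v\|^2)$. Since $\kappa\ge d/\zeta^2$, condition (1) forces $d=o(n^{1/5})$.

More recently, Cytrynbaum [4] obtained high-dimensional variance bounds for kernelized versions of the design with randomly sampled units. Our proofs use only $\|y_i\|\le\zeta$, so they also apply to kernelized designs.

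## 2. Results

For $0<s\le1$ define
$$r(s)=(I+sYY^\top)^{-1}\mu,\qquad \bar D_s=(I+sY^\top Y)^{-1},\qquad h_i(s)=y_i^\top\bar D_sy_i .$$
The vector $r(s)$ is the residual of the ridge regression of $\mu$ on $Y$ with penalty $1/s$. The numbers $h_i=h_i(1)$ are the ridge leverage scores. With $h_*=\max_ih_i$,
$$h_i\le h_i(s)\le\min(\zeta^2,h_i/s),\qquad \sum_ih_i\le d,\qquad h_*\le\frac{\xi^2}{\lambda_{\min}(X^\top X)} .\tag{2}$$
Set
$$\sigma^2=\mu^\top G^{-1}\mu=\int_0^1\|r(s)\|^2\,ds,\qquad \varepsilon=\frac1{\sigma^2}\int_0^1\sum_ih_i(s)\,r_i(s)^2\,ds .$$
The two expressions for $\sigma^2$ agree because $\int_0^1(1+s\lambda)^{-2}ds=(1+\lambda)^{-1}$. Note that $\varepsilon\le\zeta^2$.

Throughout, $C$ denotes a constant depending only on a lower bound $\phi_0$ for $\phi$.

**Theorem 1 (coupling).** *Let $\phi\ge\phi_0>1/3$. For all $n,d,X$, the assignment $z$ can be coupled with mutually independent uniform signs $\eta_i$ and uniform variables $U_i\in(0,1)$ so that, for every $\mu$,*
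$$E(S-S^*)^2\le C\sigma^2\sqrt\varepsilon,\qquad\text{where } S^*=\sum_i\eta_i\,r_i(U_i).$$

The summands of $S^*$ are independent, and $\operatorname{Var}S^*=\sigma^2$. The coupling itself is defined for every $\phi$.

**Theorem 2 (improvement of [3]).** *Suppose $\xi^2\|\beta\|^2/(1-\phi)=o(\|v\|^2)$ and one of the following holds:*

- *(a) $\liminf\phi>1/3$ and $\bar h:=\sum_ih_iv_i^2/\|v\|^2\to0$;*
- *(b) $\liminf\phi>0$ and $d\,\|v\|_\infty/\|v\|\to0$;*
- *(c) $\liminf\phi>0$ and $h_*\log n\to0$.*

*Then $E(S-\langle\eta,v\rangle)^2=o(\|v\|^2)$ and $\operatorname{Var}S\sim\|v\|^2$. Moreover, $S/\sqrt{\operatorname{Var}S}\Rightarrow N(0,1)$ if and only if $\|v\|_\infty/\|v\|\to0$.*

Condition (1) implies (b), so Theorem 2 contains both theorems of [3]. For fixed $d$, it replaces (1) by $\|v\|_\infty/\|v\|\to0$.

Since $\bar h\le d\|v\|_\infty^2/\|v\|^2$, case (a) removes the whole factor $\kappa^2\log n$ from (1). When $\|v\|_\infty=O(\|v\|/\sqrt n)$, it allows any $d=o(n)$ covariates.

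The next theorem needs no assumption on $\beta$ and allows $d>n$.

**Theorem 3 (general outcomes).** *If $\liminf\phi>1/3$ and $\varepsilon\to0$, then $\operatorname{Var}S\sim\sigma^2$. Moreover, $S/\sigma\Rightarrow N(0,1)$ if and only if*
$$\sum_i\int_0^1r_i(s)^2\,1\{|r_i(s)|>t\sigma\}\,ds=o(\sigma^2)\quad\text{for every }t>0.\tag{3}$$
*In particular, these conclusions hold for arbitrary $d$, $X$ and $\mu$ whenever $\phi\to1$.*

The next result parallels Huber's leverage criterion for least squares [6].

**Theorem 4 (small leverages).** *Suppose that $\liminf\phi>1/3$ and $h_*\to0$, or that $\liminf\phi>0$ and $h_*\log n\to0$. Then $E(S-S^*)^2=o(\|\mu\|^2)$ for every sequence $\mu$, and*
$$\|\operatorname{Cov}(z)-G^{-1}\|_{\rm op}\to0 .$$
*If also $\|\mu\|_\infty=o(\|\mu\|)$ and $\operatorname{Var}S\ge c\|\mu\|^2$, then $S/\sqrt{\operatorname{Var}S}\Rightarrow N(0,1)$. Conversely, $\|\operatorname{Cov}(z)-G^{-1}\|_{\rm op}\ge h_*$ always.*

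Under the covariate assumptions of [5], $h_*=O(d\log n/n)$. Their dimension bound therefore improves to $d=o(n/\log n)$ in the first case and $d=o(n/\log^2n)$ in the second.

**Theorem 5 (rate).** *Let $\phi\ge\phi_0>1/3$, $v\neq0$ and $\alpha=\|v\|_\infty/\|v\|$. The Wasserstein-1 distance from $\langle z,v\rangle/\|v\|$ to $N(0,1)$ is at most*
$$C\Big(\sqrt{\bar h\log(e/\bar h)}+\alpha\log(e/\alpha)\Big).$$

**Proposition 6 (sharpness).** *Fix $\phi$ and an even integer $k\ge2$. For every $d$ and $n=kd$, there are $X$ and $v\in\{\pm1\}^n$ with $X^\top v=0$ and*
$$\operatorname{Var}\langle z,v\rangle\ge\Big(1+\frac{\zeta^2}{1+k\zeta^2}\Big)\|v\|^2 .$$

So the variance formula can fail when $d/n$ is an arbitrarily small constant. We do not settle normality for fixed $\phi$ and $d$ proportional to $n$. Nor do we know whether Theorem 1 holds for $\phi\le1/3$.

**Method.** The proof in [3] compares the walk with a skeleton in which only pivots freeze. It needs the two to agree until almost the end. We keep the idea of that comparison but allow other units to freeze early. The main new step, Lemma 9, shows that early freezing increases the inverse regularized Gram matrix by only a constant factor in expectation, for every pivot order.

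## 3. Preliminaries

### 3.1 Linear algebra

Products of vectors are taken coordinatewise. For $A\subset[n]$, let $Y_A$ consist of the rows in $A$. Let $Q_A$ be the inverse of the principal submatrix $G_{AA}$, padded with zeros. Put
$$D_A=(I+Y_A^\top Y_A)^{-1},\qquad \|g\|_A^2=g^\top D_Ag,\qquad L(A)=\mu^\top Q_A\mu .$$

Fix $p\in A$. Write $A-p=A\setminus\{p\}$, $u=u(p,A)$ and $\ell=\ell(p,A)=\|y_p\|_{A-p}^2$. Then $\ell\le\zeta^2$, so $1+\ell\le1/\phi$. Solving the least squares problem gives
$$\begin{gathered}u=e_p-Q_{A-p}Ge_p=(1+\ell)Q_Ae_p,\qquad u|_{A-p}=-Y_{A-p}D_{A-p}y_p,\\ u^\top Gu=G_{pp}-e_p^\top GQ_{A-p}Ge_p=1+\ell .\end{gathered}\tag{4}$$
Block inversion and the Sherman–Morrison formula give
$$Q_A-Q_{A-p}=\frac{uu^\top}{1+\ell},\qquad D_{A-p}-D_A=\frac{D_{A-p}y_py_p^\top D_{A-p}}{1+\ell}.\tag{5}$$
Thus $Q_A$ increases with $A$, $D_A$ decreases with $A$, and $\|y_p\|_A^2=\ell/(1+\ell)$.

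The singular values of $Y_{A-p}D_{A-p}$ have the form $t/(1+t^2)\le1/2$. Together with (5), this shows that for $i\ne p$,
$$u_i^2\le\min\Big\{\zeta^2/4,\ \phi^{-1}\big(\|y_i\|_{A-p}^2-\|y_i\|_A^2\big)\Big\}.\tag{6}$$

Let $p\in A'\subset A$ and $P=Q_{A-p}-Q_{A'-p}\succeq0$. By (4), $u(p,A')-u(p,A)=PGe_p$ and $e_p^\top GPGe_p=\ell(p,A')-\ell(p,A)\le\zeta^2$. Cauchy–Schwarz gives
$$\langle u(p,A')-u(p,A),\mu\rangle^2\le\zeta^2\big(L(A-p)-L(A'-p)\big).\tag{7}$$

Finally, the formula for the minimum-norm solution of a linear system gives
$$\|g\|_A^2=\min\big\{\|c\|^2+\|b\|^2:\ g=Y^\top c+b,\ c\text{ supported on }A\big\}.\tag{8}$$

### 3.2 A Brownian form of the walk

Draw independent uniform $U_1,\dots,U_n$, and give the units *turns* in decreasing order of $U_i$. A unit that is alive at its turn is the pivot until it freezes; this period is its *phase*. A unit that is already frozen is skipped. Each new pivot is then uniform among the alive units.

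Let $W$ be an independent Brownian motion. During the phase of $p$, run
$$dz(t)=u(t)\,dW_t,\qquad u(t)=u(p,A(t)),$$
where $A(t)$ is the alive set. A *step* lasts from one freezing time to the next. Brownian motion exits an interval with mean displacement zero, so the steps have exactly the law prescribed in Section 1.

Let $T_s$ be the time when all units with $U_i>s$ have had their turns. Put
$$R_s=\{i:U_i\le s\},\qquad A_s=A(T_s)\subset R_s .$$
We write $E_U$ for expectation conditional on $U_1,\dots,U_n$.

## 4. Estimates for a fixed pivot order

In this section we condition on the $U_i$, fix $s\in[0,1]$, and write $T,R,A$ for $T_s,R_s,A_s$.

**Lemma 7.** *The following hold for every $\phi$.*

*(i) Let $\theta$ be a stopping time within a phase, and let $\bar\theta$ be the end of that phase. If $J$ is nonnegative, nondecreasing, right-continuous and adapted on $[\theta,\bar\theta)$, then*
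$$E_U\int_\theta^{\bar\theta}J_t\,dt\le E_UJ_{\bar\theta-}.$$

*(ii) For $i\in R$, $\ E_Uz_i(T)^2\le\phi^{-1}E_U\|y_i\|_A^2$.*

*(iii) If $x_t$ is a continuous square-integrable martingale in $\mathbb R^n$, stopped at $T$, then*
$$E_U\int_0^T\langle x_t,u(t)\rangle^2dt\le4\phi^{-1}E_U\|x_T\|^2 .$$

*Proof.* (i) The pivot coordinate is a Brownian motion run until it exits $(-1,1)$. At any stopping time, the expected remaining length of the phase is therefore $1-z_p^2\le1$. Let $\theta_\lambda$ be the first time at which $J_t>\lambda$. Then $E_U(\bar\theta-\theta_\lambda)_+\le P_U(\theta_\lambda<\bar\theta)$. Integrate over $\lambda>0$.

(ii) We have $E_Uz_i(T)^2=E_U\int_0^Tu_i(t)^2dt$. In a phase with pivot $p$ and initial alive set $A^0$, inequality (6) gives
$$u_i(t)^2\le\phi^{-1}\big(\|y_i\|_{A(t)-p}^2-\|y_i\|_{A^0}^2\big).\tag{9}$$
The right side is nondecreasing within the phase. Its final values, summed over the phases, are at most $\phi^{-1}\|y_i\|_A^2$. Apply (i).

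(iii) We adapt the telescoping argument of [1, 5]. Consider the steps that begin before $T$. Let step $j$ begin at time $\theta_j$ with pivot $p_j$. Put
$$P_0=G^{-1},\qquad P_j=Q_{A(\theta_j)-p_j},\qquad \Delta_j=P_{j-1}-P_j .$$
The sets $A(\theta_j)-p_j$ decrease. Hence $\Delta_j\succeq0$ and $\sum_j\Delta_j\preceq G^{-1}\preceq I$. Also, $\Delta_j$ is known at time $\theta_j$.

Suppose step $k$ belongs to a phase that begins with step $k_0$. Then $Q_{A(\theta_k)}\preceq P_{k_0-1}$. By (5), during step $k$,
$$u(t)u(t)^\top\preceq\phi^{-1}(P_{k_0-1}-P_k)=\phi^{-1}\sum_{j=k_0}^k\Delta_j .$$
Now apply (i) to a running supremum, and then Doob's inequality from time $\theta_j$:
$$\begin{aligned}\phi\,E_U\int_0^T\langle x_t,u(t)\rangle^2dt&\le E_U\sum_j\int_{\theta_j}^{\bar\theta_j}x_t^\top\Delta_jx_t\,dt\le E_U\sum_j\sup_{t\ge\theta_j}x_t^\top\Delta_jx_t\\&\le4E_U\sum_jx_T^\top\Delta_jx_T\le4E_U\|x_T\|^2.\qquad\square\end{aligned}$$

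For constant $x$, Doob's inequality is unnecessary. Taking $s=0$ recovers the bound of [5]:
$$\operatorname{Var}\langle z,x\rangle\le\phi^{-1}x^\top G^{-1}x.\tag{10}$$

We next construct mean-one weights that vanish on the units frozen before their turn.

**Lemma 8.** *Let $\phi\ge\phi_0>1/3$. There are random variables $(M_i)_{i\in R}$ with $E_UM_i=1$, and with $M_i=0$ for $i\notin A$, such that for every deterministic $w$ supported on $R$,*
$$E_U\|(M-1)w\|^2+E_U\|Y^\top((M-1)w)\|^2\le C\sum_{i\in R}w_i^2\,E_Uz_i(T)^2 .$$

*Proof.* We may assume $T>0$. Put $\nu=\pi/2$. Fix $i\in R$ and let $q_t=\int_0^tu_i(t')^2dt'$. We first prove
$$E_Ue^{\nu^2q_T}-1\le C\,E_Uz_i(T)^2 .\tag{11}$$

In a phase with pivot $p$ and initial alive set $A^0$, let $k_t=\|y_i\|_{A(t)-p}^2$ and $k^0=\|y_i\|_{A^0}^2$. Define $\omega_t\ge0$ by
$$\omega_t^2=2\nu^2\min\{\zeta^2/4,\ (k_t-k^0)/\phi\}.$$
By (6) and (9), $\nu^2u_i(t)^2\le\omega_t^2/2$. Moreover,
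$$\omega_t\le\omega_*:=\nu\sqrt{(1-\phi_0)/(2\phi_0)}<\pi/2 .$$
This is where $\phi_0>1/3$ is used. Put $\Lambda=\nu^2\tan\omega_*/(\phi_0\omega_*)$ and
$$Z_t=\exp(\nu^2q_t-\Lambda k_t)\,\frac{\cos(\omega_tz_p(t))}{\cos\omega_t}\quad(t<T),\qquad Z_t=Z_{T-}\quad(t\ge T).$$

We claim that $Z$ is a supermartingale. Within a step, $k_t$ and $\omega_t$ are constant, and Itô's formula gives the drift $Z_t(\nu^2u_i(t)^2-\omega_t^2/2)\le0$.

For the jumps, note that when $|x|\le1$ and $\omega\le\omega_*$,
$$\frac{\partial}{\partial(\omega^2)}\log\frac{\cos\omega x}{\cos\omega}=\frac{\tan\omega-x\tan\omega x}{2\omega}\le\frac{\tan\omega_*}{2\omega_*}.$$
Within a phase, raising $k_t$ by $\delta$ raises $\omega_t^2$ by at most $2\nu^2\delta/\phi$. By the choice of $\Lambda$, this cannot increase $Z$.

At the end of a phase, $z_p=\pm1$, so the cosine ratio equals $1$. The passage to the next phase can be made in two moves. First set $\omega=0$ and raise $k$ to the new $k^0$. Then raise $k$ to $k_t$ as above. Neither move increases $Z$. So $Z$ is a nonnegative local supermartingale, which proves the claim.

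We have $0\le k_t\le2$, and the cosine ratio lies in $[1,1/\cos\omega_*]$. Therefore, on $\{t<T\}$,
$$E_U\big[e^{\nu^2(q_T-q_t)}\mid\mathcal F_t\big]\le e^{2\Lambda}/\cos\omega_*,$$
where $\mathcal F_t$ is the Brownian filtration. It follows that
$$E_Ue^{\nu^2q_T}-1=\nu^2E_U\int_0^Te^{\nu^2(q_T-q_t)}u_i(t)^2dt\le C\,E_Uq_T .$$
This is (11).

Now define, for $t\le T$,
$$M_i(t)=e^{\nu^2q_t/2}\cos(\nu z_i(t)),\qquad N_i(t)=e^{\nu^2q_t/2}\sin(\nu z_i(t)).$$
Itô's formula gives $dM_i=-\nu N_iu_i\,dW$ and $dN_i=\nu M_iu_i\,dW$. Both processes are bounded by $e^{\nu^2q_T/2}\in L^2$, so both are square-integrable martingales.

Set $M_i=M_i(T)$. It has mean one and vanishes when $z_i(T)=\pm1$. Also,
$$E_U(M_i-1)^2+E_UN_i(T)^2=E_Ue^{\nu^2q_T}-1\le C\,E_Uz_i(T)^2.\tag{12}$$
This bounds the first term in the lemma.

The $j$th coordinate of $Y^\top((M-1)w)$ is $-\nu\int_0^T\langle x_t,u(t)\rangle dW_t$, where $x_t=(w_iY_{ij}N_i(t))_{i\in R}$ is a martingale. Apply Lemma 7(iii) and sum over $j$. The second term is then at most
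$$4\nu^2\phi^{-1}\zeta^2\sum_{i\in R}w_i^2\,E_UN_i(T)^2 ,$$
and (12) completes the proof. $\square$

**Lemma 9.** *Let $\phi\ge\phi_0>1/3$. For deterministic $g\in\mathbb R^d$ and $w\in\mathbb R^R$,*
$$E_U\|g\|_A^2\le C\|g\|_R^2,\qquad E_U\Big\|\sum_{i\in R\setminus A}w_iy_i\Big\|_A^2\le C\sum_{i\in R}w_i^2\|y_i\|_R^2 .$$

*Proof.* Let $g=Y^\top c+b$ be the optimal representation (8) for the set $R$. Then
$$g=Y^\top(Mc)+\big[b-Y^\top((M-1)c)\big],$$
and $Mc$ is supported on $A$. By (8) and Lemma 8, $E_U\|g\|_A^2\le\|c\|^2+\|b\|^2+C\|c\|^2$. This proves the first bound.

For the second, since $M$ vanishes off $A$,
$$\sum_{i\in R\setminus A}w_iy_i=Y^\top\big(1_A(M-1)w\big)-Y^\top\big((M-1)w\big).$$
Apply (8) with $c=1_A(M-1)w$, and then Lemma 8. The resulting bound is $C\sum_iw_i^2E_Uz_i(T)^2$. By Lemma 7(ii) and the first bound, $E_Uz_i(T)^2\le C\|y_i\|_R^2$. $\square$

## 5. Averaging over the order

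Let $\beta_s=s\bar D_sY^\top\mu$, the minimizer of $s\|\mu-Yb\|^2+\|b\|^2$. Then
$$r(s)=\mu-Y\beta_s,\qquad \beta_s=sY^\top r(s),\qquad s\|r(s)\|^2+\|\beta_s\|^2\le s\|\mu\|^2.\tag{13}$$
For $A\subset R_s$ define
$$g_s(A)=\sum_{i\in A}r_i(s)y_i-\beta_s,\qquad K_s(A)=\|g_s(A)\|_A^2+\sum_{i\in R_s}r_i(s)^2\|y_i\|_A^2 .$$
The vector $g_s(R_s)$ is deterministic given the $U_i$. So Lemma 9 gives
$$E_UK_s(A_s)\le CK_s(R_s)\qquad\text{if }\phi\ge\phi_0>1/3.\tag{14}$$

**Lemma 10.** *For every $\phi$, $\ EK_s(R_s)\le3\phi^{-3}s\sum_ih_i(s)r_i(s)^2$.*

*Proof.* Write $R=R_s$ and $r=r(s)$. Each unit lies in $R$ independently with probability $s$.

For a fixed $g$, take $c=sY\bar D_sg$ and $b=\bar D_sg$. Then $g=Y^\top c+b$ and $\|c\|^2/s+\|b\|^2=g^\top\bar D_sg$. Use the first representation in the proof of Lemma 9, with $1_R/s$ in place of $M$. By (8),
$$E\|g\|_R^2\le\|c\|^2/s+\|b\|^2+\zeta^2\|c\|^2/s .$$
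Hence
$$ED_R\preceq\phi^{-1}\bar D_s,\qquad E\big[1_{i\in R}\|y_i\|_R^2\big]=sE\|y_i\|_{R\cup\{i\}}^2\le\phi^{-1}sh_i(s).\tag{15}$$
This bounds the second term of $K_s(R)$.

For the first term we use a leave-one-out argument, in the spirit of [7]. Let $g=g_s(R)=\sum_i(1_{i\in R}-s)r_iy_i$ and $f_i=y_i^\top D_Rg$. Then
$$\|g\|_R^2=\sum_i(1_{i\in R}-s)r_if_i,\qquad \sum_{i\in R}f_i^2\le\|g\|_R^2 .$$
Let $f_i^+$ and $f_i^-$ be the values of $f_i$ when $i$ is included in or excluded from $R$. Subtracting the two linear systems for $D_Rg$ gives
$$f_i^+-f_i^-=\ell_i(r_i-f_i^+),\qquad \ell_i=\|y_i\|_{R-i}^2 .$$
Averaging over the $i$th indicator in the $i$th term, we obtain
$$E\|g\|_R^2=(1-s)E\sum_{i\in R}\ell_ir_i(r_i-f_i)\le E\sum_{i\in R}\Big(\ell_i+\frac{\ell_i^2}2\Big)r_i^2+\frac12E\|g\|_R^2 .$$
For $i\in R$, we have $\ell_i+\ell_i^2/2\le\phi^{-2}\|y_i\|_R^2$. Rearrange and apply (15). $\square$

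## 6. The coupling

**Proposition 11.** *Let $\phi\ge\phi_0>0$ and $\mathcal B=\int_0^1EK_s(A_s)\,ds/s$. There are independent uniform signs $\eta_i$, independent of the $U_i$ and constructed without reference to $\mu$, such that*
$$E(S-S^*)^2\le C\big(\mathcal B+\sigma\sqrt{\mathcal B}\big).$$

*Proof.* Let $z^p$ and $A^p$ be the position and alive set at the start of $p$'s turn. Put $\gamma_p=z^p_p$ and $\delta_p=z_p-\gamma_p$. Thus $\delta_p$ is the increment of $W$ during that turn.

The law of $z^p$ given $U_p=s$ equals the law of $z(T_s)$ given $U_p\le s$. Indeed, both arise by processing the other units with $U_i>s$. So for nonnegative functions $F_p$,
$$E\sum_pF_p(U_p,z^p)=\int_0^1E\sum_{p\in R_s}F_p(s,z(T_s))\,\frac{ds}s.\tag{16}$$
In particular, Lemma 7(ii) gives
$$E\sum_p\gamma_p^2\,r_p(U_p)^2\le\mathcal B/\phi.\tag{17}$$
Woodbury's formula and (13) give, for $A\subset R_s$,
$$Q_A\mu=1_A\big(r(s)-YD_Ag_s(A)\big),\qquad \|Y_AD_Ag_s(A)\|^2\le\|g_s(A)\|_A^2.\tag{18}$$

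Let $\widetilde S=\sum_p\delta_pr_p(U_p)$. By the Itô isometry and Lemma 7(i), $E(S-\widetilde S)^2\le2\,\mathrm I+2\,\mathrm{II}$, where
$$\mathrm I=E\sum_{p:\,p\in A^p}\big(\langle u(p,A^p),\mu\rangle-r_p(U_p)\big)^2,$$
$$\mathrm{II}=E\sum_{p:\,p\in A^p}\int_{\text{phase of }p}\langle u(t)-u(p,A^p),\mu\rangle^2dt .$$

*Bound on I.* By (4) and (18), for $p\in A$,
$$\langle u(p,A),\mu\rangle-r_p(s)=(1+\ell)\big(r_p(s)\|y_p\|_A^2-y_p^\top D_Ag_s(A)\big).$$
Since $\|y_p\|_A\le1$, the sum of the squares over $p\in A$ is at most $2\phi^{-2}K_s(A)$. By (16), $\mathrm I\le2\phi^{-2}\mathcal B$.

*Bound on II.* Let $A^p_+$ be the alive set at the end of $p$'s phase. By (7) and Lemma 7(i),
$$\mathrm{II}\le\zeta^2E\sum_{p:\,p\in A^p}\big(L(A^p-p)-L(A^p_+)\big).$$
The differences $L(A^p)-L(A^p_+)$ sum to $L([n])=\sigma^2$. By (4) and (5), $L(A)-L(A-p)\ge(Q_A\mu)_p^2$. Using (16) and $E\|1_{R_s}r(s)\|^2=s\|r(s)\|^2$, we get
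$$\mathrm{II}\le\zeta^2\int_0^1E\Big[\|1_{R_s}r(s)\|^2-\|Q_{A_s}\mu\|^2\Big]\frac{ds}s.\tag{19}$$
Units in $R_s\setminus A_s$ have $z_i(T_s)^2=1$. So (18) and Lemma 7(ii) give
$$E\|1_{R_s}r(s)-Q_{A_s}\mu\|^2\le E\|g_s(A_s)\|_{A_s}^2+E\sum_{i\in R_s}r_i(s)^2z_i(T_s)^2\le\phi^{-1}EK_s(A_s).$$
Apply $\|a\|^2-\|b\|^2\le2\|a\|\,\|a-b\|$ and Cauchy–Schwarz in (19). This yields $\mathrm{II}\le2\zeta^2\sigma\sqrt{\mathcal B/\phi}$.

*The signs.* Given the $U_i$ and the history before $p$'s turn, the final sign $z_p$ has mean $\gamma_p$. If $z_p\gamma_p>0$, set $\eta_p=-z_p$ with probability $|\gamma_p|/(1+|\gamma_p|)$, using fresh randomness. In all other cases set $\eta_p=z_p$.

Then $\eta_p$ is conditionally uniform. So the signs are independent of each other and of the $U_i$. Also, $\eta_p\ne z_p$ with conditional probability $|\gamma_p|/2$. Hence $\delta_p-\eta_p$ has conditional mean zero and conditional variance at most $2|\gamma_p|$. By Cauchy–Schwarz and (17),
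$$E(\widetilde S-S^*)^2\le2E\sum_p|\gamma_p|\,r_p(U_p)^2\le2\sigma\sqrt{\mathcal B/\phi}.\qquad\square$$

When $\mu=v$, one bound improves. In that case $r(s)=v$ and $\beta_s=0$, so (18) gives $\|Q_Av\|^2\ge\|1_Av\|^2-2\|g_s(A)\|_A^2$. Inserting this into (19) and using Lemma 7(ii) gives $\mathrm{II}\le C\mathcal B$. Thus
$$E(S-\widetilde S)^2\le C\mathcal B\qquad\text{if }\mu=v.\tag{20}$$

## 7. Proofs of Theorems 1, 3 and 5

**Proof of Theorem 1.** By (14) and Lemma 10, $\mathcal B\le C\varepsilon\sigma^2$. Apply Proposition 11 and note that $\varepsilon\le\zeta^2<2$. $\square$

We record two consequences of (2). First, if $\mu=v$ and $\phi>1/3$, then
$$\varepsilon\le\int_0^1\min(2,\bar h/s)\,ds\le2\bar h\log(e/\bar h).\tag{21}$$
Second, for every $\phi$,
$$s^2\|Y\bar D_sy_i\|^2\le sh_i(s)\le h_i.\tag{22}$$

**Proof of Theorem 3.** By Theorem 1, $(S-S^*)/\sigma\to0$ in $L^2$. This gives the variance. Condition (3) is Lindeberg's condition for $S^*$, so it is sufficient.

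Conversely, suppose $S^*/\sigma\Rightarrow N(0,1)$, and put $\sigma_i^2=\int_0^1r_i(s)^2ds$. By Feller's converse to Lindeberg's theorem, it suffices to show $\max_i\sigma_i/\sigma\to0$.

Suppose instead that $\sigma_i/\sigma\to c>0$ along a subsequence, with $i=i_n$. Since $h_i\sigma_i^2\le\varepsilon\sigma^2$, we have $h_i\to0$. The derivative of $r$ is $r'(s)=-Y\bar D_sY^\top r(s)$. Hardy's inequality and (22) give
$$\int_0^1(r_i(s)-r_i(1))^2ds\le4\int_0^1s^2r_i'(s)^2ds\le4h_i\sigma^2 .$$
So $\eta_ir_i(U_i)/\sigma$ converges in law to a uniform variable on $\{\pm c\}$. Its characteristic function at $\pi/(2c)$ tends to zero. By independence, so does that of $S^*/\sigma$, which is a contradiction. $\square$

**Proof of Theorem 5.** Take $\mu=v$ with $\|v\|=1$. Let $\chi_p=\delta_p+\gamma_p\eta_p'$, where the $\eta'_p$ are fresh independent uniform signs. By (17), (20) and (21),
$$E\Big(S-\sum_pv_p\chi_p\Big)^2\le C\bar h\log(e/\bar h).$$

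Condition on the $U_i$ and label the units in order of their turns. The $\chi_k$ are bounded martingale differences with conditional variance exactly $1$. We use Lindeberg replacement with Gaussian smoothing, as in [2, 8].

Let $f$ be 1-Lipschitz and let $\mathcal N$ be standard normal. Put
$$\rho_k^2=\alpha^2+\sum_{j>k}v_j^2,\qquad f_k(x)=Ef(x+\rho_k\mathcal N),\qquad \Sigma_k=\sum_{j\le k}v_j\chi_j .$$
Then $\|f_k'''\|_\infty\le C/\rho_k^2$ and $\rho_{k-1}^2\le2\rho_k^2$. Compare $v_k\chi_k$ with an independent $N(0,v_k^2)$ variable by Taylor's formula:
$$|E_Uf_k(\Sigma_k)-E_Uf_{k-1}(\Sigma_{k-1})|\le\frac{C|v_k|^3}{\rho_k^2}\le\frac{C\alpha v_k^2}{\rho_{k-1}^2}\le C\alpha\log\frac{\rho_{k-1}^2}{\rho_k^2}.$$
These errors sum to at most $C\alpha\log(1+\alpha^{-2})$. Finally, $\|f_n-f\|_\infty\le\alpha$ and $|f_0(0)-Ef(\mathcal N)|\le\alpha$. $\square$

## 8. Proofs of Theorems 4 and 2 and Proposition 6

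For small $\phi$ we need a substitute for (14). By (8),
$$K_s(A_s)\le\phi^{-1}\|1_{R_s}r(s)\|^2+\|\beta_s\|^2 .$$
By (13), this is at most $2\|\mu\|^2/\phi$, and its mean is at most $s\|\mu\|^2/\phi$. Dominated convergence and Proposition 11 give the following criterion.

$(\ast)$ *If $\liminf\phi>0$ and $K_s(A_s)/\|\mu\|^2\to0$ in probability for each fixed $s\in(0,1)$, then $E(S-S^*)^2=o(\|\mu\|^2)$.*

**Proof of Theorem 4.** In the first case,
$$\varepsilon\sigma^2\le\|\mu\|^2\int_0^1\min(2,h_*/s)\,ds=o(\|\mu\|^2).$$
Since $\sigma\le\|\mu\|$, Theorem 1 gives the coupling estimate.

In the second case, fix $s$. Lemma 10 gives $EK_s(R_s)\le Ch_*\|\mu\|^2$. By $(\ast)$, it suffices to show $P(A_s\ne R_s)\to0$. Here we follow the skeleton idea of [3]. The walk depends on $Y$ only through $YY^\top$, so we may assume $d\le n$.

We use the matrix Chernoff bound [9, Theorem 1.1]: if $H_j$ are independent positive semidefinite $d\times d$ matrices with $\|H_j\|_{\rm op}\le h$ and $\sum_jEH_j=sI$, then
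$$P\Big(\lambda_{\min}\Big(\sum_jH_j\Big)\le s/2\Big)\le de^{-s/(8h)} .$$
Apply it with $h=h_*$ to the matrices $1_{i\in R_s}\bar D_1^{1/2}y_iy_i^\top\bar D_1^{1/2}$, together with $s\bar D_1$ split into sufficiently many equal deterministic pieces. With probability tending to one, $D_{R_s}\preceq(2/s)\bar D_1$. On that event,
$$\|y_i\|_{R_s}^2\le\rho:=2h_*/s\quad\text{for all }i .$$

Condition on such values of the $U_i$, with $n$ so large that $\rho<1/4$. List the units outside $R_s$ as $p_1,\dots,p_k$, in order of their turns. Define the deterministic directions
$$u^j=u\big(p_j,[n]\setminus\{p_1,\dots,p_{j-1}\}\big).$$
By (4) and (6), $|u^j_i|\le\rho$ for $i\ne p_j$, and $\sum_{j:\,p_j\ne i}(u_i^j)^2\le\rho/\phi$.

Let $J$ be the first turn after which some unit still awaiting its turn has $|z_i|>1/2$. Step sizes are at most $2$, and $1/2+2\rho<1$. By induction, each turn $j\le\min(J,k)$ is a single step along $u^j$ that freezes only $p_j$.

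Stop coordinate $i$ after turn $\min(J,k)$, or just before its own turn if that comes first. This gives a martingale with increments bounded by $2|u_i^j|$. Azuma's inequality and a union bound give
$$P_U(J\le k)\le2n\,e^{-\phi/(32\rho)}\to0 .$$
If $J>k$, then $A_s=R_s$. This proves the coupling estimate in the second case.

In both cases, $\operatorname{Var}S-\sigma^2=o(\|\mu\|^2)$ for every sequence $\mu$. This is the operator norm claim. By (13) and (22),
$$\|r(s)\|_\infty\le\|\mu\|_\infty+\sqrt{h_*}\,\|\mu\| .$$
Under the additional hypotheses this is $o(\sigma)$, so (3) holds and $S$ is asymptotically normal.

For the converse, the $i$th diagonal entry of $\operatorname{Cov}(z)-G^{-1}$ is $h_i$. $\square$

**Proof of Theorem 2.** By (10), $\operatorname{Var}\langle z,X\beta\rangle\le\xi^2\|\beta\|^2/(1-\phi)$. We may therefore assume $\mu=v$ and $\|v\|=1$, so that $S^*=\langle\eta,v\rangle$. The coupling estimate follows from Theorem 1 and (21) in case (a), and from Theorem 4 in case (c).

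For case (b), fix $s$ and write $A,R,T$ for $A_s,R_s,T_s$. Put
$$m=|R\setminus A|,\qquad V=E\sum_{i\in R}z_i(T)^2\ge Em .$$
We show that $V=O(d)$.

By (4), $\sum_{i\ne p}u_i(t)^2\le\ell(p,A(t))$, which is nondecreasing within a phase. For any set $A'\ni p$,
$$\ell(p,A')\le\phi^{-1}\log\big(1+\ell(p,A')\big)=\phi^{-1}\log\frac{\det D_{A'-p}}{\det D_{A'}} .$$
Lemma 7(i) and telescoping give $\phi V\le E\log(\det D_A/\det\bar D_1)$.

By concavity of $\log\det$, (15) and $\bar D_s\preceq\bar D_1/s$,
$$E\log\frac{\det D_R}{\det\bar D_1}\le d\log\frac1{\phi s}.$$
The matrix $D_R^{-1}-D_A^{-1}$ is positive semidefinite with trace at most $m\zeta^2$, and $D_A\preceq I$. The arithmetic–geometric mean inequality therefore gives
$$\log\frac{\det D_A}{\det D_R}\le d\log(1+m\zeta^2/d)\le\zeta\sqrt{md}.$$
Thus $\phi V\le d\log(1/(\phi s))+\zeta\sqrt{dV}$. It follows that $V=O(d)$ and $m=O_P(d)$.

We also have $D_A\preceq(1+m\zeta^2)D_R$. By (8), $\|\sum_{i\in R\setminus A}v_iy_i\|_R^2\le m\|v\|_\infty^2$. Hence
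$$K_s(A)\le2(1+m\zeta^2)\big(K_s(R)+m\|v\|_\infty^2\big).$$
Lemma 10 and (2) give $EK_s(R)\le Cd\|v\|_\infty^2$. So $K_s(A)=O_P(d^2\|v\|_\infty^2)$, and $(\ast)$ applies.

In all three cases, the variance formula follows from the coupling. If $\|v\|_\infty\to0$, Lindeberg's theorem applies to $\langle\eta,v\rangle$. If $\|v\|_\infty\to c>0$ along a subsequence, the characteristic function $\prod_i\cos(tv_i)$ tends to zero at $t=\pi/(2c)$, so the limit cannot be $N(0,1)$. $\square$

**Proof of Proposition 6.** Split the units into $d$ strata of size $k$. Let the columns of $X$ be the stratum indicators, and let $v\in\{\pm1\}^n$ sum to zero on each stratum.

By symmetry, $Ez_iz_j$ takes one value $-\rho$ on distinct units in the same stratum, and one other value on units in different strata. The latter terms cancel, so $\operatorname{Var}\langle z,v\rangle=n(1+\rho)$.

Applying (10) to a stratum indicator gives
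$$k\big(1-(k-1)\rho\big)\le\frac{k(1+\zeta^2)}{1+k\zeta^2}.$$
Hence $\rho\ge\zeta^2/(1+k\zeta^2)$. $\square$
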